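# Do Capacity Commitments Lead to Cournot Prices When Products Are Differentiated?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an oligopoly with three features: (i) firms install capacity and then set prices, (ii) their products are imperfect substitutes, and (iii) demand that one firm cannot serve spills over to the others. Whether the Cournot outcome is an equilibrium of such a market has remained open, because a firm that expands its capacity triggers mixed-strategy pricing for which no general solution is known.

We settle the question for the standard linear demand system. The Cournot outcome is subgame perfect for any number of firms, any degree of substitution, and any convex capacity costs, which may differ across firms. This holds whichever price equilibria follow a deviation. The Cournot outcome is also the only equilibrium outcome without randomization. In a duopoly, it remains the only one when prices may be random, provided that marginal capacity costs exceed an explicit threshold.

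## 1 Introduction

### 1.1 Motivation

Airlines, hotels, and chip makers decide how much they can sell long before they decide what to charge. Economists often describe such industries with the Cournot model, and they appeal to Kreps and Scheinkman (1983) for support: when two sellers of an identical good choose capacities and then prices, they reach the Cournot outcome.

Most of these industries, however, have more than two firms, and the firms do not sell identical goods. The difficulty in covering them lies off the equilibrium path. Suppose that a firm builds more than its Cournot capacity. It can set a high price and serve the demand that its sold-out rivals turn away, or it can set a low price and take their customers. The price game then typically has no equilibrium in pure strategies.

With an identical good, the largest firm in such a game earns exactly what it can secure against sold-out rivals. The reason is that a firm charging the highest price is served last. With differentiated goods, no firm is served last. A rival that charges slightly less may still have unsold capacity, and this raises the demand of the expanding firm. Hence a deviation could be rewarded, and the classical argument does not rule this out.

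In this paper, we bound the reward to expansion in every equilibrium of the price game, without solving for any of them.

### 1.2 Results

We begin with the price stage. If no firm wants to withhold output when its rivals sell out, prices clear the market (Proposition 1). Our main technical result concerns a firm that adds capacity to such a profile. In every price equilibrium, its revenue lies below the tangent to its Cournot revenue (Theorem 1).

We then turn to the capacity stage. A convex cost lies above its own tangent, and the two tangents have the same slope at the Cournot equilibrium. Therefore, the Cournot outcome is subgame perfect under every selection of price equilibria (Theorem 2).

Finally, we consider uniqueness. Every equilibrium with nonrandom capacities and prices yields the Cournot outcome. In a duopoly, the same is true with random prices if marginal capacity costs exceed a threshold that is always below one ninth of the demand intercept (Theorem 3). We do not prove uniqueness in full generality, and Section 5 lists the cases that remain open.

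### 1.3 Policy Relevance

Predictions about mergers and trade policy often depend on whether firms are assumed to set prices or quantities. Our results support the quantity model for differentiated industries in which capacity is chosen first. This support does not require that capacity be expensive or that firms be of equal size. It does require some symmetry in demand: a large quality advantage can make expansion profitable (Proposition 2).

### 1.4 Related Literature

Our paper builds on the literature on capacity and price competition with a homogeneous good. Osborne and Pitchik (1986) extend the duopoly analysis of Kreps and Scheinkman (1983) to more general demand. Boccard and Wauthy (2000a) and De Francesco (2003) treat oligopoly. Davidson and Deneckere (1986) show that the conclusion depends on the rationing rule, and Deneckere and Kovenock (1996) show that it can fail when production costs differ. Even with a homogeneous good, the characterization of price equilibria in oligopoly is incomplete (De Francesco and Salvadori, 2023).

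Our paper also relates to work on capacity-constrained pricing of differentiated products. Shapley and Shubik (1969), Benassy (1989), and Canoy (1996) study the failure of pure-strategy equilibrium. Krishna (1989) constructs the mixed equilibrium of a duopoly in which only one firm is constrained. Maggi (1996) avoids mixed strategies by letting firms produce beyond capacity at a higher cost, so that no consumer is rationed.

The closest papers add a capacity stage. Friedman (1988) and Farahat, Huh, and Li (2019) give conditions under which an equilibrium of the two-stage game must be a Cournot equilibrium. Theorem 2 provides the opposite implication, which requires control of the subgames that follow a deviation. The statement for a linear duopoly goes back to Yin and Ng (1997); see Schulz (2000) for a comment on their treatment of spillovers. Boccard and Wauthy (2000b) solve the Hotelling duopoly. Wauthy (2014) surveys the field and stresses the lack of a theory that combines differentiation, capacities, and prices. To our knowledge, no earlier paper establishes the Cournot outcome for a differentiated oligopoly with spillovers, even when costs are identical.

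We borrow three ideas. Like Kreps and Scheinkman (1983), we examine the highest and lowest prices that firms charge. Like Boccard and Wauthy (2000b), we use the concavity of revenue between kinks to isolate points of the support. Like Bergemann, Bonatti, and Wu (2023, proof of Theorem 3), we verify an equilibrium by bounding deviation payoffs with an auxiliary objective that is exact at the candidate.

## 2 Model

**Demand.** There are $n\ge2$ firms, each selling one product. As in Singh and Vives (1984), a representative consumer has utility
$$U(q)=a\sum_iq_i-\frac{\beta}{2}\sum_iq_i^2-\frac{\gamma}{2}\Big(\sum_iq_i\Big)^2,\qquad a>0,\quad\gamma\in(0,1),\quad\beta=1-\gamma .$$
The inverse demand for product $i$ is
$$P_i(q)=a-q_i-\gamma\sum_{j\ne i}q_j .$$
Products become independent as $\gamma\to0$ and identical as $\gamma\to1$.

**Firms and Timing.** First, firms simultaneously choose capacities $k_i\ge0$. Firm $i$ pays $C_i(k_i)$, where $C_i$ is convex and nondecreasing with $C_i(0)=0$. Second, firms observe all capacities and simultaneously choose prices $p_i\in[0,a]$. Production up to capacity is costless.

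**Rationing.** The consumer maximizes $U(q)-p\cdot q$ subject to $0\le q_i\le k_i$ for all $i$. This is the efficient rationing rule. Writing $(\cdot)_+$ for the positive part, sales are the unique solution of
$$q_i=\min\Big\{k_i,\frac{(w-p_i)_+}{\beta}\Big\},\qquad w=a-\gamma\sum_jq_j. \tag{1}$$
We call $w$ the *market level*. Revenues are continuous in prices, so every price subgame has an equilibrium in mixed strategies (Glicksberg, 1952). The equilibrium correspondence has a closed graph, and hence a measurable selection.

**Cournot Benchmark.** In the Cournot game, firm $i$ earns $k_iP_i(k)-C_i(k_i)$. This game has a strictly concave potential, and therefore a unique pure equilibrium $k^*$. In the *Cournot outcome*, firms install $k^*$ and sell it at the prices $P_i(k^*)$.

## 3 Price Competition

In this section, we fix capacities and ignore firms whose capacity is zero.

### 3.1 Price Competition: Spillovers

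We measure prices and sales relative to market clearing. Define firm $i$'s *premium* $x_i$, its *idle capacity* $I_i$, and the *slack* $\omega$ by
$$x_i=p_i-P_i(k),\qquad I_i=k_i-q_i,\qquad\omega=\gamma\sum_jI_j .$$
Then $w=a-\gamma\sum_jk_j+\omega$, and (1) becomes
$$I_i=\min\Big\{k_i,\frac{(x_i-\omega)_+}{\beta}\Big\}. \tag{2}$$

A firm *sells* if $q_i>0$, it is *sold out* if $q_i=k_i$, and it is *flexible* if $0<q_i<k_i$. Let $d_i\ge0$ be the rate at which its sales increase under a small cut in its price. Finally, define
$$\delta_\ell=\frac{\beta+\ell\gamma}{\beta(1+\ell\gamma)} .$$
This sequence is strictly increasing, with $\delta_0=1$ and $\delta_1=1/(1-\gamma^2)$.

**Lemma 1 (Sales).**

1. *Sales are continuous and piecewise linear in prices. Raising $p_i$ weakly raises $w$ and the sales of other firms, and weakly lowers $q_i$.*
2. *We have $I_i\le(x_i)_+$. If firm $i$ sells, then $\omega\ge\gamma x_i$. If it is flexible, then $x_i=I_i+\gamma\sum_{j\neq i}I_j$.*
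3. *If firm $i$ and $\ell$ other firms are flexible, then $d_i\ge\delta_\ell$. With $N$ firms in the market, the absolute slope of $q_i$ in $p_i$ never exceeds $\delta_{N-1}$.*

The proofs are in the Appendix, except for that of Proposition 1. Lemma 1 identifies the two effects of a rival's idle capacity. It raises firm $i$'s demand, by part (2.), and it makes that demand more responsive to price, by part (3.).

### 3.2 Price Competition: Equilibrium

Fix an equilibrium. Let $\pi_i$ be firm $i$'s expected revenue, and let $\underline p_i$ and $\bar p_i$ be the lowest and highest prices in its support. The corresponding premia are $\underline x_i$ and $\bar x_i$. We call $\bar p=(\bar p_1,\dots,\bar p_n)$ the *top profile*. When we fix one firm's price, expectations are over the equilibrium prices of the others.

**Lemma 2 (Optimal Prices).** *In any price equilibrium:*

1. *Every firm earns positive revenue and sells at the top profile.*
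2. *At every price $p_i$ in firm $i$'s support,*
$$\mathbb E[q_i]\ge p_i\,\mathbb E[d_i]. \tag{3}$$
3. *If firm $i$ has idle capacity at the top profile, then it has idle capacity whenever it charges $\bar p_i$, and $\bar p_i\le q_i(\bar p)<k_i$.*

Define the *clearing region* as the set of profiles at which every Cournot marginal revenue is nonnegative:
$$\mathcal K=\{k:\;P_i(k)\ge k_i\text{ for all }i\}.$$
Lowering any capacity keeps a profile in $\mathcal K$.

**Proposition 1 (Market Clearing).** *If $k\in\mathcal K$, then in every price equilibrium each firm charges $P_i(k)$ and sells out.*

**Proof of Proposition 1.** Suppose firm $i$ has idle capacity at the top profile. Then $\bar x_i>0$, so $\bar p_i>P_i(k)\ge k_i$. This contradicts Lemma 2. Hence all firms are sold out at the top profile, $\omega=0$ there, and (2) gives $\bar x_i\le0$. A premium of zero always sells out, so no firm uses a negative premium. ∎

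Our main result in this section describes what a firm can earn by leaving the clearing region.

**Theorem 1 (Returns to Expansion).** *Let $k^\circ\in\mathcal K$, and suppose that firm $i$ alone raises its capacity by $\Delta>0$. In every price equilibrium of the resulting subgame,*
$$\pi_i\le k_i^\circ P_i(k^\circ)+\big(P_i(k^\circ)-k_i^\circ\big)\Delta .$$

The right-hand side is the tangent to firm $i$'s Cournot revenue at $k_i^\circ$. To gain intuition, note that the expanding firm can beat this bound only if its rivals price high enough to leave capacity idle. Consider the rival with the highest premium. If that rival often faces other flexible firms, its demand is elastic and its price is low. In that case, the market level is too low for expansion to pay.

Otherwise, that rival's price is disciplined by the case in which all other firms sell out. It then raises its premium by at most half of the fall in its market-clearing price. We show that such a response is too small to reward the expansion.

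Unequal capacities add one complication. A small firm that is priced out of the market raises the demand of others without making it more elastic. A separate step in the proof shows that this cannot happen at the relevant prices.

**Example.** Let $n=2$, $\gamma=1/2$, and $a=5/2$, with costless capacity. Each firm has Cournot capacity $1$ and revenue $1$. If firm 1 instead installs $5/2$, the price game has an equilibrium of the kind found by Krishna (1989). Firm 2 charges $2\sqrt3-5/2\approx0.96$. Firm 1 charges $1$ with probability close to $1/4$ and sells one unit. Otherwise, it charges $\sqrt3/2$ and sells $2/\sqrt3$. Its revenue is still $1$, so the bound in Theorem 1 is attained.

## 4 Capacity Competition

### 4.1 Capacity Competition: Equilibrium

We now combine Proposition 1, which governs reductions in capacity, with Theorem 1, which governs increases.

**Theorem 2 (Cournot Outcome).** *For any $n\ge2$, any $\gamma\in(0,1)$, and any convex nondecreasing costs $C_1,\dots,C_n$, the Cournot outcome is a subgame-perfect equilibrium outcome. Moreover, the capacities $k^*$ are mutual best responses under every selection of equilibria in the price subgames.*

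Thus, the Cournot outcome does not rely on firms coordinating on a punishment. A firm that expands cannot gain even if the price equilibrium it likes best is played. The theorem also covers entry by firms that are inactive at $k^*$.

### 4.2 Capacity Competition: Uniqueness

We next ask whether other outcomes can arise. Define
$$\bar c=\frac{a\,\gamma^3(1-\gamma)}{2-2\gamma^2+\gamma^4}.$$

**Theorem 3 (Uniqueness).** *Suppose that every $C_i$ is strictly increasing. Consider a subgame-perfect equilibrium with nonrandom capacities. Its outcome is the Cournot outcome if either of the following holds:*

1. *prices are nonrandom on the equilibrium path;*
2. *$n=2$ and $C_i'(0)>\bar c$ for both firms.*

The threshold $\bar c$ is below $a/9$ for every $\gamma$, and it equals $a/25$ at $\gamma=1/2$. It vanishes as products become independent. It also vanishes as they become identical, in line with Kreps and Scheinkman (1983).

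The intuition for part (2.) is that spare capacity can be sustained only by the prospect that the rival will also leave capacity idle. For the firm with the highest premium, we show that this event has probability at most $\gamma^2$. A modest cost of capacity then outweighs the benefit.

## 5 Extensions and Robustness

### 5.1 Unequal Qualities

Theorem 2 allows arbitrary differences in capacity costs. It does not extend to arbitrary differences in quality. Consider a duopoly in which the linear term of $U$ is $a_1q_1+a_2q_2$.

**Proposition 2 (Unequal Qualities).** *For every $\gamma\in(0,1)$, there exist $a_1>a_2>0$ and a common positive unit cost of capacity such that both firms are active in the Cournot equilibrium, but the Cournot outcome is not subgame perfect.*

Here the stronger firm builds enough capacity to exclude its rival. This is the counterpart of the failure that Deneckere and Kovenock (1996) find under unequal production costs.

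### 5.2 Open Cases

Our uniqueness result is weaker than that of Kreps and Scheinkman (1983). It does not cover random capacities. It also does not cover random on-path prices when $n\ge3$, or when $n=2$ and a marginal cost is at most $\bar c$. Boccard and Wauthy (2000b) find non-Cournot equilibria at low capacity costs in the Hotelling model, so some restriction may be needed. In addition, all our proofs use linear demand with a common substitution parameter.

## 6 Conclusion

We have shown that capacity commitments support the Cournot outcome in the standard model of differentiated oligopoly. The mixed price equilibria that follow a deviation need not be computed, because the optimality of a few extreme prices already limits the return to expansion. Whether a similar bound holds for nonlinear demand systems, such as the logit, is a natural question for further work.

## A Appendix

### Proof of Lemma 1

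(1.) The market level is the unique solution of
$$w=a-\gamma\sum_j\min\{k_j,(w-p_j)_+/\beta\}.$$
The right-hand side is continuous and piecewise linear. It is nonincreasing in $w$ and nondecreasing in prices. Hence $w$ is continuous, piecewise linear, and nondecreasing in $p_i$. As $w$ rises, the other firms' sales weakly rise and total sales fall, so $q_i$ weakly falls.

(2.) If $I_i>0$, then (2) gives $\beta I_i\le x_i-\omega\le x_i-\gamma I_i$, so $I_i\le x_i$. If firm $i$ sells, then $\beta I_i\ge x_i-\omega$. Together with $\omega\ge\gamma I_i$, this yields $\omega\ge\gamma x_i$. If firm $i$ is flexible, then $x_i=\beta I_i+\omega$, which is the stated identity.

(3.) On a linear piece where firm $i$ and exactly $\ell$ other firms are flexible, (1) gives
$$\frac{\partial w}{\partial p_i}=\frac{\gamma}{1+\ell\gamma},\qquad\frac{\partial q_i}{\partial p_i}=-\delta_\ell .$$
On a piece where firm $i$ is not flexible, its sales are constant. Flexible firms remain flexible after a small price cut, and $\delta_\ell$ is increasing. Both claims follow. ∎

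### Proof of Lemma 2

(1.) Since $q_j\le(w)_+/\beta$ for all $j$, we have $w\ge\beta a/(\beta+n\gamma)>0$. A small positive price therefore always sells, and $\pi_i>0$. By continuity, every price in the support earns $\pi_i$. Thus firm $i$ sells with positive probability at $\bar p_i$, and by Lemma 1 it sells at the top profile.

(2.) Prices in the support are positive, so a small cut is feasible. Sales are Lipschitz in prices, so we can differentiate under the expectation. The left derivative of expected revenue is $\mathbb E[q_i]-p_i\mathbb E[d_i]$, and it must be nonnegative.

(3.) At the price $\bar p_i$, we always have $q_i\le q_i(\bar p)<k_i$. Hence $d_i\ge1$ whenever firm $i$ sells. Then (3) gives $q_i(\bar p)\Pr(q_i>0)\ge\bar p_i\Pr(q_i>0)$. ∎

### Proof of Theorem 1

Let firm 1 be the expanding firm, and call the other firms with positive capacity its *rivals*. Write $h=k_1^\circ$ and $k_1=h+\Delta$, and let $k$ be the new profile. Define
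$$w^\circ=a-\gamma\sum_ik_i^\circ,\qquad c_i=P_i(k^\circ)-k_i^\circ=w^\circ-(1+\beta)k_i^\circ\ge0 .$$
The new market-clearing prices are
$$P_1(k)=k_1+c_1-2\Delta,\qquad P_j(k)=k_j+c_j-\gamma\Delta\quad(j\ne1). \tag{4}$$
Let $v_i=\pi_i-k_iP_i(k)$. The inequality to be proved has two equivalent forms:
$$\pi_1\le h^2+c_1k_1\qquad\Longleftrightarrow\qquad v_1\le\Delta^2. \tag{5}$$

**Step 1: Sold-out rivals.** Suppose all rivals are sold out at the top profile, and let $q=q_1(\bar p)>0$. Then $\bar p_1\le P_1(q,k_{-1})=2h+c_1-q$. Therefore
$$\pi_1\le q(2h-q)+c_1q\le h^2+c_1k_1,$$
and (5) holds.

From now on, assume that some rival has idle capacity at the top profile. Let $j$ be a rival with the highest top premium, and set $X=\bar x_j$. By (2), we have $X>\omega(\bar p)\ge0$, and firm $j$ has idle capacity at the top profile. Lemma 2 gives $\bar p_j<k_j$. Hence, at every profile $p\le\bar p$,
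$$w<\bar p_j+\beta k_j<(1+\beta)k_j\le w^\circ. \tag{6}$$
If firm 1 did not sell, we would have $w\ge w^\circ$. Thus *firm 1 sells at every profile $p\le\bar p$.*

**Step 2: Low prices.** Define
$$y=\bar p_j/k_j,\qquad z=\sqrt\beta,\qquad y_0=2z-z^2 .$$
Suppose $y\le y_0$. Since $k_j\le w^\circ/(1+\beta)=h+c_1/(1+\beta)$ and $2z\le1+\beta$, inequality (6) gives
$$w<2zk_j\le2zh+c_1 .$$
Because firm 1 sells, $p_1\le w-\beta q_1$. At every $p\le\bar p$, its revenue is therefore at most
$$c_1q_1+2zhq_1-z^2q_1^2\le c_1k_1+h^2,$$
and (5) holds.

From now on, assume $y>y_0$. Since $y_0-(1-\gamma^2)=z(1-z)^2(2+z)>0$, we also have
$$y>y_0>1-\gamma^2. \tag{7}$$

**Step 3: No rival is priced out.** Let $w_*$ be the market level that corresponds to the slack $\omega=\gamma X$:
$$w_*=a-\gamma\sum_ik_i+\gamma X=\bar p_j+\beta(k_j-X).$$
We claim that every rival's top price is below $w_*$. Suppose not. Let $m$ be a rival with the highest top price, and write $\hat p=\bar p_m\ge w_*$.

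Consider any $p\le\bar p$ at which $w>\hat p$. All firms sell at such a profile, and $\omega>\gamma X$. By Lemma 1, a single rival contributes at most $\gamma X$ to $\omega$. Hence, for each rival, some other firm is flexible. We conclude that
$$p\le\bar p\text{ and }w>\hat p\quad\Longrightarrow\quad d_i\ge\delta_1\text{ for every flexible rival }i. \tag{8}$$

If $\hat p=\bar p_j$, then (8) applies whenever firm $j$ sells at its top price. Inequality (3) then gives $k_j>\delta_1\bar p_j$, contrary to (7). Hence $\hat p>\bar p_j$.

For the rest of this step, measure prices and quantities in units of $k_j$, so that $k_j=1$ and $\bar p_j=y$. Write $\kappa=k_m$. The inequality $\bar x_m\le X$ becomes
$$y<\hat p\le y+\beta(1-\kappa), \tag{9}$$
and in particular $\kappa<1$.

Let $W(p_{-m})$ be the market level if the consumer were forced to buy all of firm $m$'s capacity:
$$W=a-\gamma\kappa-\gamma\sum_{i\ne m}\min\{k_i,(W-p_i)_+/\beta\}.$$
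This level is nondecreasing in prices, and $w\ge W$ for every $p_m$. Define
$$\theta=\Pr(W>\hat p),\qquad \bar q=\pi_j/y,\qquad\hat q=\pi_m/\hat p,\qquad g=\delta_1-1=\frac{\gamma^2}{1-\gamma^2}.$$
Thus $\bar q$ and $\hat q$ are the expected sales of firms $j$ and $m$ at their top prices. We derive three inequalities.

*(a) Optimality of firm $j$'s top price.* When firm $j$ charges its top price, $W>\hat p$ with probability at least $\theta$. On this event, firm $j$ is flexible and (8) applies. Moreover, $d_j\ge1$ whenever firm $j$ sells, which has probability at least $\bar q$. Hence (3) gives
$$\bar q\ge y(\bar q+g\theta). \tag{10}$$

*(b) Optimality of firm $m$'s top price.* Let firm $m$ charge $\hat p$, and let $\theta'$ be the probability that it sells while $W\le\hat p$. On this event,
$$\beta q_m\le w-\hat p\le w-W\le\gamma(\kappa-q_m).$$
The last inequality holds because the other firms sell weakly more at the level $w$ than at $W$. It follows that $q_m\le\gamma\kappa$, so firm $m$ is flexible and (8) applies.

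Inequality (3) now gives $\hat q\ge\hat p\,\delta_1\theta'$. We also have $\hat q\le\kappa\theta+\gamma\kappa\theta'$. Eliminating $\theta'$, and using $\kappa<1$ and $\hat p>y_0$, we obtain
$$\kappa\theta\ge(1-t)\hat q,\qquad\text{where }t=\frac{\gamma(1-\gamma^2)}{y_0}<1. \tag{11}$$

*(c) Imitation of firm $j$ by firm $m$.* Fix the prices of all firms other than $j$ and $m$. Let $q'$ be firm $m$'s sales when both $j$ and $m$ charge $\underline p_j$. Let $q''\le1$ be firm $j$'s sales at $\underline p_j$ when firm $m$ is removed from the market. Denote the corresponding market levels by $w'\le w''$. We show that
$$q'\ge\frac{\kappa q''}{1+\gamma\kappa}. \tag{12}$$

This is immediate if $q'=\kappa$ or $q''=0$. Otherwise, both firms sell $q'=(w'-\underline p_j)_+/\beta$ in the first situation. The remaining firms sell weakly more in the second, so $w''-w'\le\gamma(2q'-q'')$. Therefore
$$\beta q''\le w''-\underline p_j\le\beta q'+\gamma(2q'-q''),$$
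which gives $q''\le(1+\gamma)q'$. Since $\kappa<1$, (12) follows.

By Lemma 1, firm $m$ sells at least $q'$ if it deviates to $\underline p_j$, and firm $j$ sells at most $q''$ at that price. Hence $\pi_m\ge\kappa\pi_j/(1+\gamma\kappa)$. By (9) and (7),
$$(1+\gamma\kappa)\hat p\le(1+\gamma\kappa)y+(1-\gamma^2)(1-\kappa)\le2y .$$
Together, these inequalities yield
$$\hat q\ge\kappa\bar q/2. \tag{13}$$

Inequalities (11) and (13) give $\theta\ge(1-t)\bar q/2$. Substituting in (10) and using $y>y_0$, we obtain
$$1>y_0\Big(1+\frac{g(1-t)}2\Big).$$
However, substituting $\gamma=1-z^2$ and expanding gives
$$y_0\Big(1+\frac{g(1-t)}2\Big)-1=\frac{z\,(1-z)^2\,(1-z-z^2)^2\,(2+z-z^3)}{2(1-\gamma^2)}\ge0 .$$
This contradiction proves the claim.

**Step 4: The rivals' premia.** The claim gives $\bar p_j<w_*$, that is, $X<k_j$. By Lemma 1, firm $j$ therefore always sells at its top price, and then $\omega\ge\gamma X$. Hence $w\ge w_*$ and all firms sell whenever firm $j$ charges $\bar p_j$.

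By (3), there is such a profile at which $q_j\ge\bar p_jd_j$. Since $q_j<k_j$, (7) implies $d_j<\delta_1$. No other firm is flexible at this profile, so all other firms are sold out and $q_j=k_j-X$. Using $d_j\ge1$ and (4), we obtain
$$k_j-X\ge\bar p_j=k_j+c_j-\gamma\Delta+X .$$
Setting $s=X/\gamma$, we conclude that
$$0<2\gamma s\le\gamma\Delta-c_j,\qquad\text{and in particular}\qquad s\le\Delta/2. \tag{14}$$

**Step 5: The firm with the highest premium.** Let $i=1$ if $\bar x_1\ge X$, and let $i=j$ otherwise. We show that
$$v_i\le s\,(k_i-\bar p_i). \tag{15}$$

We first record four facts.

- All other firms have premia of at most $X=\gamma s$.
- Firm $i$ always has idle capacity at its top price, because $\bar x_i\ge X>\omega(\bar p)$.
- All firms sell when firm $i$ charges its top price. For $i=j$, this was shown in Step 4. For $i=1$, firm 1 sells, so $\omega\ge\gamma\bar x_1\ge\gamma X$ and $w\ge w_*$.
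- We have $\bar x_i\le s$. For $i=j$, this is immediate. For $i=1$, it follows from $\gamma\bar x_1\le\omega(\bar p)<X$.

Now let firm $i$ charge its top price, and consider a profile with exactly $\ell$ other flexible firms. The remaining firms are sold out. By (2),
$$\omega\le\gamma I_i+\gamma\ell\,\frac{\gamma s-\omega}{\beta},\qquad\text{that is,}\qquad\gamma s-\omega\ge\frac{\gamma\beta}{\beta+\ell\gamma}(s-I_i).$$
Since $\bar x_i=\beta I_i+\omega$, it follows that
$$s-\bar x_i=\beta(s-I_i)+(\gamma s-\omega)\ge\frac{s-I_i}{\delta_\ell}.$$
Because $s\ge\bar x_i$ and $d_i\ge\delta_\ell$, we have $s-I_i\le d_i(s-\bar x_i)$. Taking expectations and using (3),
$$\bar p_i\big(s-\mathbb E[I_i]\big)\le\mathbb E[q_i]\,(s-\bar x_i)\le k_i(s-\bar x_i).$$
As $v_i=k_i\bar x_i-\bar p_i\mathbb E[I_i]$, this is (15).

**Step 6: Conclusion.** If $i=1$, then $\bar p_1>P_1(k)$. By (15), (4), and (14),
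$$v_1\le s(2\Delta-c_1)\le\Delta^2,$$
and (5) holds.

Now let $i=j$, and suppose that $v_1>\Delta^2$. Since $\pi_1\le\underline p_1k_1$, we have
$$\frac{\Delta^2}{k_1}<\underline x_1<X\le\frac\Delta2 .$$
Hence $\Delta<h$ and $k_1<2h$.

Suppose firm $j$ deviates to the premium $\gamma\underline x_1<X$. Firm 1 still sells, so $\omega\ge\gamma\underline x_1$ and firm $j$ sells out. Therefore
$$v_j\ge\gamma k_j\underline x_1>\frac{\gamma k_j\Delta^2}{k_1}. \tag{16}$$
If this premium corresponds to a negative price, (16) holds simply because $\pi_j>0$.

On the other hand, let $\rho=1-c_j/(\gamma\Delta)$, which lies in $(0,1]$ by (14). By (15) and (4),
$$v_j\le s(\gamma\Delta-c_j-\gamma s)\le\frac{\gamma\Delta^2\rho^2}{4}.$$
Since $c_j-c_1=(1+\beta)(h-k_j)$ and $c_1,c_j\ge0$, we have $c_j\ge h-k_j$. As $\gamma\Delta<h$, it follows that
$$\rho^2\le\rho\le1-\frac{c_j}{h}\le\frac{k_j}{h}<\frac{2k_j}{k_1}.$$
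Thus $v_j<\gamma k_j\Delta^2/(2k_1)$, which contradicts (16). Hence $v_1\le\Delta^2$. ∎

### Proof of Theorem 2

Let $c_i=P_i(k^*)-k_i^*$. The first-order conditions of the Cournot game state that
$$C_i(k_i)\ge C_i(k_i^*)+c_i(k_i-k_i^*)\qquad\text{for all }k_i\ge0. \tag{17}$$
If $k_i^*>0$, then $c_i\ge0$ because $C_i$ is nondecreasing. If $k_i^*=0$, then $c_i=a-\gamma\sum_jk_j^*$. This equals $a$ if no firm is active, and it is at least $(1+\beta)k_j^*$ for any active firm $j$. Hence $k^*\in\mathcal K$.

Fix any selection of price equilibria. By Proposition 1, the capacities $k^*$ lead to the Cournot outcome. A reduction in capacity keeps the profile in $\mathcal K$. It therefore earns the deviator its Cournot payoff and is unprofitable. An increase by $\Delta$ raises revenue by at most $c_i\Delta$, by Theorem 1. It raises cost by at least $c_i\Delta$, by (17). ∎

### Proof of Theorem 3

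Let $k$ be the equilibrium capacities, and let $N$ be the number of firms with positive capacity. We begin with three observations.

*Guaranteed revenue.* By Lemma 1, a firm that deviates to $k_i'$ can sell out at the price $P_i(k_i',k_{-i})$, if this price is positive. It therefore earns at least its Cournot payoff in any continuation.

*No idle capacity.* Suppose all firms are sold out at the top profile. As in Proposition 1, prices clear the market and firms earn their Cournot payoffs. By the first observation, $k$ is a Cournot equilibrium, so $k=k^*$. It remains to rule out idle capacity at the top profile.

*A price floor.* Define the Bertrand price and quantity with $N$ firms by
$$q^B=\frac{a-p^B}{\beta+N\gamma}=\delta_{N-1}\,p^B .$$
If all prices are at least $p_0<a$, then $w\ge a-\gamma N(w-p_0)_+/\beta$. Hence
$$\frac{w-p_0}{\beta}\ge\frac{a-p_0}{\beta+N\gamma}. \tag{18}$$

We claim that, for any positive capacities of the $N$ firms, no equilibrium price is below $p^B$. Suppose the lowest price in any support is $p_0<p^B$, and let firm $i$ charge it. If $(w-p_0)/\beta>k_i$, a small price increase leaves its sales at $k_i$ and raises its revenue. Otherwise, (18) gives $q_i>q^B$, and its revenue rises at a rate of at least $q_i-p_0\delta_{N-1}>0$. Thus the right derivative of expected revenue is positive, a contradiction.

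Applying (18) with $p_0=p^B$, a firm that charges $p^B$ against equilibrium prices sells at least $\min\{k_i,q^B\}$.

**(1.)** Suppose prices are nonrandom and some firm $i$ has idle capacity. All $N$ firms sell, by Lemma 2. Any sold-out firm must have $x_j=\omega$, since otherwise it could raise its price without losing sales.

Suppose there is a sold-out firm, so that the number $\ell$ of flexible firms other than $i$ is below $N-1$. If firm $i$ raises its price slightly, its sales fall at rate $\delta_\ell$. If it cuts its price slightly, every sold-out firm becomes flexible, and its sales rise at rate $\delta_{N-1}$. Optimality requires $p_i\delta_{N-1}\le q_i\le p_i\delta_\ell$, which is impossible.

Hence all $N$ firms are flexible. Each satisfies $q_j=\delta_{N-1}p_j$ and $\beta q_j=w-p_j$, so each charges $p^B$ and sells $q^B<k_j$. A firm that cuts its capacity to $q^B$ still earns at least $p^Bq^B$, by the price floor. It also saves cost, a contradiction.

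**(2.)** Suppose only firm $i$ has idle capacity at the top profile, and let $q=q_i(\bar p)<k_i$. Its revenue is at most $qP_i(q,k_j)$, which it can guarantee with the cheaper capacity $q$. Hence both firms are flexible at the top profile. By part (1.), at least one of them randomizes. In a duopoly, $p^B=\beta a/(2-\gamma)$, and
$$(1-\gamma^2)\,q_i(\bar p)=\beta a-\bar p_i+\gamma\bar p_j. \tag{19}$$

*Both firms always sell.* Suppose firm $i$ does not sell at $(\bar p_i,\underline p_j)$. At this profile, $\bar p_i\ge w=a-\gamma q_j$ and $q_j\le a-\underline p_j\le a-p^B$. Hence
$$\bar p_i\ge\beta a+\gamma p^B=\frac{2\beta a}{2-\gamma}. \tag{20}$$
We also have $\bar p_i\ge a-\gamma k_j$. Thus firm $i$ sells at its top price only if firm $j$ has idle capacity. Firm $j$ sells at all these profiles, because it sells at the top profile.

It follows that $d_i\ge\delta_1$ whenever firm $i$ sells at its top price. By (3), $\bar p_i\le(1-\gamma^2)q_i(\bar p)$. By Lemma 2, $\bar p_j\le q_j(\bar p)$. Using (19), these inequalities read
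$$2\bar p_i\le\beta a+\gamma\bar p_j,\qquad(2-\gamma^2)\bar p_j\le\beta a+\gamma\bar p_i .$$
They imply $(4-3\gamma^2)\bar p_i\le(2+\gamma-\gamma^2)\beta a$. Combined with (20), this requires $\gamma^3+3\gamma^2\ge4$, which is false.

Hence both firms sell at all profiles between $\underline p$ and $\bar p$. Equilibrium premia are nonnegative, since a negative premium sells out and can be raised. On this set of profiles, (2) therefore gives
$$I_i=\min\Big\{x_i,\frac{(x_i-\gamma x_j)_+}{1-\gamma^2}\Big\}. \tag{21}$$

*The lowest prices are isolated.* Consider premia $x_i\in[\underline x_i,\bar x_i]$ with $x_i\le\underline x_j/\gamma$. For these premia, the second term in (21) attains the minimum. Expected sales are thus concave and nonincreasing, and expected revenue is concave.

Revenue cannot equal $\pi_i$ on an interval of such prices, because sales would then equal $\pi_i/p_i$, which is strictly convex. Hence, for each firm $i$,
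$$\text{every premium in its support other than }\underline x_i\text{ exceeds }\underline x_j/\gamma. \tag{22}$$

*The rival is rarely idle.* Label the firms so that $\bar x_i\ge\bar x_j$. Firm $i$ must randomize, since otherwise firm $j$ does, and (22) gives $\bar x_j>\bar x_i/\gamma$. Let $\lambda$ be the probability that firm $j$ charges $\underline p_j$.

By (22), every other premium of firm $j$ satisfies $\gamma x_j>\underline x_i$. Against these premia, firm $i$ remains sold out after a small increase from $\underline p_i$. The optimality of $\underline p_i$ thus requires $\mathbb E[q_i]\le\lambda\delta_1\underline p_i$, so that
$$\pi_i\le\lambda\delta_1\,\underline p_i^{\,2}.$$
At the top price, (3) gives $\pi_i\ge\bar p_i^{\,2}$. Hence $\lambda\ge1-\gamma^2$.

By (22), we also have $\bar x_i>\underline x_j/\gamma$, so firm $j$ is sold out at $(\bar p_i,\underline p_j)$. Firm $i$ sells $k_i-\bar x_i>0$ at this profile. Let $\mu$ be the probability that firm $j$ has idle capacity when firm $i$ charges its top price. Then $\mu\le1-\lambda\le\gamma^2$.

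*A profitable reduction in capacity.* When firm $i$ charges its top price, (2) gives $I_j\le I_i$, and Lemma 1 gives $\bar x_i=I_i+\gamma I_j$. Hence $I_j\le\bar x_i/(1+\gamma)$, and
$$\pi_i\le\bar p_i(k_i-\bar x_i)+\frac{\gamma\mu\,\bar p_i}{1+\gamma}\,\bar x_i .$$
Let $g=\gamma^2/(1-\gamma^2)$. Inequality (3) and the bound $q_i\le a-\bar p_i$ give $a-\bar p_i\ge\bar p_i(1+g\mu)$. Since $\mu\le\gamma^2$,
$$\frac{\gamma\mu\,\bar p_i}{1+\gamma}\le\frac{a\gamma\mu}{(1+\gamma)(2+g\mu)}\le\frac{a\gamma^3}{(1+\gamma)(2+g\gamma^2)}=\bar c .$$

Now let firm $i$ cut its capacity by $\bar x_i>0$. Because $P_i(k_i-\bar x_i,k_j)=\bar p_i$, it can guarantee the revenue $\bar p_i(k_i-\bar x_i)$. It therefore loses at most $\bar c\,\bar x_i$ in revenue, and it saves at least $C_i'(0)\bar x_i$ in cost. The deviation is profitable, a contradiction. ∎

### Proof of Proposition 2

Let $a_1=2$ and $a_2=\gamma(1+\eta)$ for a small $\eta>0$. With costless capacity, the Cournot quantities are
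$$k_1^*=1-\frac{\gamma^2\eta}{4-\gamma^2},\qquad k_2^*=\frac{2\gamma\eta}{4-\gamma^2}>0,$$
and firm 1 earns $(k_1^*)^2=1-2\gamma^2\eta/(4-\gamma^2)+O(\eta^2)$.

Suppose firm 1 installs $1+\eta$ and charges $1-\eta$. At the bundle $(1+\eta,0)$, the marginal utility of product 1 is $1-\eta$, and that of product 2 is zero. The consumer thus buys this bundle at any price $p_2\ge0$. Firm 1 earns $1-\eta^2$, which exceeds $(k_1^*)^2$ for small $\eta$. By continuity, both firms remain active and the deviation remains profitable at a small positive unit cost. ∎
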